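# A Komlós–Major–Tusnády theorem for martingales, and optimal rates in diffusive limits of Poisson-driven processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besançon, Coutin, Decreusefond and Moyal proved that compensated Poisson integrals with deterministic integrands approach their Gaussian limit at rate $n^{-1/6}\log n$, in the Wasserstein-1 distance for the uniform norm. We prove the optimal rate $n^{-1/2}\log n$, in every Wasserstein distance, for bounded *random* vector-valued integrands whose brackets fluctuate diffusively. No independence, Markov, stationarity or mixing assumption is needed. We deduce the same rate for fully coupled slow–fast Markov chains and for multivariate linear and nonlinear Hawkes processes with polynomial memory.

## 1. Introduction and results

For a path $y$ on $[0,T]$, let $\|y\|=\sup_t|y_t|$. Put
$$\mathcal W_p(Y,Z)=\inf\,(\mathbb E\|Y-Z\|^p)^{1/p},\qquad 1\le p<\infty,$$
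the infimum being over couplings. We write $\|g\|_{BV}=\sup|g|+\operatorname{Var}(g)$, and $\preceq$ for the order on symmetric matrices. Throughout, $n\ge2$.

### 1.1 Previously known results

The main theorem of [BCDM] concerns $n^{-1/2}\iint\mathbf 1_{z\le nr(s)}\,\tilde\pi(ds,dz)$, where $\tilde\pi$ is a compensated Poisson measure and $r$ is deterministic. After affine interpolation, it gives the rate $n^{-1/6}\log n$ in $\mathcal W_1$, and $n^{-1/4}$ for two smaller classes of test functions. These rates are transferred to Markov chains, and the first to linear Hawkes processes, by replacing random integrands with deterministic ones. For chains, this replacement alone costs $n^{-1/4}$.

The best other results I know are the following.

* **Independent increments.** For deterministic $r$, the rate $n^{-1/2}\log n$ already follows from [KMT]; see [Za] for vectors. Kurtz [Ku] deduced this rate for single-scale density-dependent chains with regular rates. For multiscale chains, [KKP] proves the functional central limit theorem without a rate.
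* **Dependent sequences.** An unnormalized error $O(\log n)$ is known under regeneration with exponential moments [MR, BS]. The error $o(n^{1/p})$ is known for Bernoulli shifts [BLW].
* **General martingales.** In dimension one, the Skorokhod–Strassen embedding does not go below $n^{1/4}$. For stationary vector martingale differences, [CDM] obtains $n^{1/3}(\log n)^{2/3}$ under third-moment and projective conditions.
* **Nonlinear Hawkes processes.** Zhu [Zh] proved the functional central limit theorem. Massat [Ma] obtained the $\mathcal W_1$ rate $n^{-1/10}\log n$ for the compensated process, allowing marks, when the kernel has a finite first moment.

### 1.2 The main theorem

Let $\pi_1,\dots,\pi_m$ be independent Poisson measures for a common filtration, with intensity $ds\,dz$, where $dz$ is a σ-finite measure. Let $h_k$ be predictable, square-integrable and $\mathbb R^d$-valued, with $|h_k|\le K$ and $K\ge1$. Set
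$$M^k_t=\int_0^t\!\!\int h_k(s,z)\,\tilde\pi_k(ds,dz),\qquad \langle M^k\rangle_t=\int_0^t\!\!\int h_kh_k^{\top}\,dz\,ds .\tag{P}$$
We also allow discrete martingales
$$M^k_t=\sum_{i:\,t_i\le t,\ k_i=k}\xi_i,\qquad \langle M^k\rangle_t=\sum_{i:\,t_i\le t,\ k_i=k}V_i .\tag{D}$$
Here $(\xi_i)$ is a finite martingale difference sequence with $|\xi_i|\le K$ and conditional covariances $V_i$. The times $0<t_1\le t_2\le\dots\le T$ and the labels $k_i$ are deterministic.

**Theorem 1.** *Consider (P) or (D). Let $\gamma_k$ be deterministic, continuous and nondecreasing, with $\gamma_k(0)=0$ and $\gamma_k(T)\le Kn$. Let $x\ge\log n$ and let $G$ be an event. Suppose that*
$$\mathbb E\Big[\mathbf 1_G\exp\int_0^T g\,dA\Big]\le\exp\Big(Kx+K\int_0^Tg^2\,d\gamma_k\Big)\tag{H}$$
*for every $k$, every entry $A$ of $\langle M^k\rangle-\gamma_kI$, and every deterministic step function $g$ with $\|g\|_{BV}\le1/K$.*

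*Then an extension of the probability space carries independent standard Brownian motions $B^1,\dots,B^m$ in $\mathbb R^d$ such that*
$$\mathbb P\Big(G,\ \max_k\|M^k-B^k\circ\gamma_k\|>Cx\Big)\le e^{-x},\qquad C=C(d,m,K).$$

The coupling may depend on $n$ and $x$. Condition (H) allows the bracket to fluctuate by $\sqrt t$ over a clock interval of length $t$. It is trivial when $\langle M^k\rangle=\gamma_kI$. In particular, every $n$-step martingale with bounded increments and identity conditional covariances can be coupled within $O(\log n)$ of a Brownian motion.

To pass to $\mathcal W_p$ we use the following consequence of Cauchy–Schwarz.

**(∗)** If $\|Y\|$ and $\|Z\|$ are $O(n)$ in $L^{2p}$, and some coupling has $\mathbb P(\|Y-Z\|>C\log n)\le Cn^{-2p}$, then $\mathcal W_p(Y,Z)=O(\log n)$.

**Corollary 2.** *Let $M^k_t=\int_0^t\int_0^\infty\mathbf 1_{z\le\lambda_k(s)}\,\tilde\pi_k(ds,dz)$, where the $\lambda_k\ge0$ are arbitrary integrable predictable processes. Let $\bar\lambda_k\ge0$ be deterministic, with $\gamma_k(t)=\int_0^t\bar\lambda_k\le n$. Then*
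$$\mathcal W_p\big((M^k)_k,(B^k\circ\gamma_k)_k\big)\le C_{m,p}\Big(\log n+\sum_k\Big\|\Big(\int_0^T\big(\sqrt{\lambda_k}-\sqrt{\bar\lambda_k}\big)^2ds\Big)^{1/2}\Big\|_{L^p}\Big).$$

The main theorem of [BCDM] treats the case $m=1$, $\lambda=\bar\lambda=nr$.

### 1.3 Markov chains

Let $S$ be finite. Let $(X_n,\sigma_n)$ be a Markov process in $\mathbb R^d\times S$ which, for $k=1,\dots,m$, jumps
$$\text{from }(y,i_k)\text{ to }(y+\zeta_k/n,\ j_k)\text{ at rate }n\,r_k(t,y).$$
Assume that $r_k\in C^2([0,T]\times\mathbb R^d)$, and that $0\le r_k\le K(1+|y|)$ for $y$ in a set $E$ containing the range of every $X_n$.

Let $Q(t,y)$ be the generator on $S$ with jumps $i_k\to j_k$ at rates $r_k(t,y)$. Where it is irreducible, let $\mu(t,y)$ be its invariant law. For a function $u(t,y,i)$, put $\bar u=\sum_i\mu_iu(\cdot,i)$. Let $\chi_u$ be the $\mu$-centered solution of $Q\chi_u=\bar u-u$, and set $\nabla_k\chi_u=\chi_u(\cdot,j_k)-\chi_u(\cdot,i_k)$. Define
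$$v(\cdot,i)=\sum_{k:\,i_k=i}r_k\zeta_k,\qquad b=\bar v,\qquad\hat\zeta_k=\zeta_k+\nabla_k\chi_v .$$

Assume that $\Lambda:[0,T]\to E$ solves $\dot\Lambda=b(t,\Lambda)$, that $Q(t,\Lambda_t)$ is always irreducible, and that $|X_n(0)-\Lambda_0|\le K/n$. Put $r_k^0(t)=r_k(t,\Lambda_t)$ and $\gamma_k(t)=\int_0^t\mu_{i_k}(s,\Lambda_s)r^0_k(s)\,ds$. Let $U_n=\sqrt n(X_n-\Lambda)$, and let $U$ solve
$$U_t=\int_0^t\partial_yb(s,\Lambda_s)U_s\,ds+\sum_k\int_0^t\hat\zeta_k(s,\Lambda_s)\,dB^k(\gamma_k(s)).$$

**Theorem 3.** *For every $p$,*
$$\mathcal W_p(U_n,U)\le C_p\,\frac{\log n+\Delta_n}{\sqrt n},\qquad \Delta_n^2=\sum_k\int_0^T\min\Big(\frac1{r^0_k(t)},\sqrt n\Big)dt .$$
*The $k$-th term may be omitted if $\sqrt{r_k}$ is Lipschitz in $y$.*

The rate is $n^{-1/2}\log n$ if the $r^0_k$ are positive or have only simple zeros. It is never worse than $n^{-1/4}$. The case $|S|=1$ is the setting of [BCDM] and [Ku], where the rate for regular chains is due to Kurtz. What is added here is the fully coupled fast variable and the treatment of vanishing rates.

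### 1.4 Hawkes processes

Consider a $d$-type point process $N$ with intensities
$$\lambda^i_t=f_i\Big(\sum_j\int_{s<t}\phi_{ij}(t-s)\,N^j(ds)\Big).$$
The $f_i\ge0$ are Lipschitz; rescaling $\phi$, we take them 1-Lipschitz. Assume that $\varphi=(|\phi_{ij}|)$ is integrable and that $\int\varphi$ has spectral radius less than 1. A stationary version exists [BM], and we assume that its mean intensity $\rho$ has positive entries.

The process is *linear* if $\phi\ge0$ and $f_i(y)=f_i(0)+y$ for $y\ge0$. Write $N_t=N(0,t]$, $M_t=N_t-\int_0^t\lambda$, and $Y^{(n)}=(n^{-1/2}Y_{nt})_{t\le1}$ for any process $Y$.

**Theorem 4.** *Let $N$ be stationary, or started empty at time 0. Each of the following distances is $O(n^{-1/2}\log n)$ for every $p$.*

*(a) $\mathcal W_p\big(M^{(n)},\operatorname{diag}(\rho)^{1/2}B\big)$, if $\int_t^\infty|\varphi|=O(t^{-1/2})$.*

*(b) $\mathcal W_p\big((N-\mathbb EN)^{(n)},(I-\int\varphi)^{-1}\operatorname{diag}(\rho)^{1/2}B\big)$, under the same condition, if $N$ is linear.*

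*(c) $\mathcal W_p\big((N_t-\rho t)^{(n)},\Sigma^{1/2}B\big)$, with $\Sigma$ given by (11), if $\varphi$ is bounded and $\int t|\varphi(t)|\,dt<\infty$.*

*If $\inf f_i>0$ for some $i$, the distances in (b) and (c) are also at least $c\,n^{-1/2}\log n$ for large $n$.*

The tail condition in (a) and (b) is weaker than the assumption $\int t^{1/2}\varphi<\infty$ of [BCDM]. The lower bound includes the Poisson process, so the logarithm cannot be removed from Theorems 1 and 3. Unlike [Ma], we do not treat general marks.

Affine interpolation contracts $\|\cdot\|$. On the grid of mesh $T/n$, it moves the limits in Theorems 3 and 4 by $O(\sqrt{\log n/n})$ in $L^p$. Our bounds therefore also apply to all three distances of [BCDM].

### 1.5 Method

We embed the martingale in a continuous one, as in [EMZ]. We then build a *different* Brownian motion from stochastic integrals whose joint terminal brackets are deterministic. That such integrals are exactly Gaussian is the principle behind the adapted rotations of [UZ]. The new ingredient, Lemma 5, is a multiscale construction of suitable integrands that are both predictable and close to indicator functions.

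## 2. A causal rotation

In this section $N=2^J$, matrices carry the operator norm, and constants depend only on $d$.

Let $D_{\ell,j}=((j-1)2^\ell,j2^\ell]$. For $1\le i\le N$, let $\mathcal D(i)$ consist of the $D_{\ell,j}$ with
$$0\le\ell\le J,\qquad j\ge1,\qquad \lfloor i2^{-\ell}\rfloor-12<j\le\lfloor i2^{-\ell}\rfloor .$$
Given symmetric matrices $a_1,\dots,a_N$, set $a_j=0$ for all other $j\in\mathbb Z$. Put $a(D)=\sum_{j\in D}a_j$, $a_{\ell,j}=a(D_{\ell,j})$, and
$$\|a\|_*^2=\max_{1\le i,r\le N}\ \sum_{D\in\mathcal D(i)}\frac{|a(D\cap(0,r])|^2}{|D|}.$$
This norm has three immediate properties:

* It does not increase when a final segment of $a$ is replaced by zeros.
* We have $|a_{\ell,j}|\le2^{\ell/2}\|a\|_*$ for $\ell\le J$.
* If $a_j$ is the only nonzero term, then $\|a\|_*\le\sqrt2\,|a_j|$.

Let $\mathbf C=((i\wedge i')I)_{i,i'\le N}$ be the covariance of the standard Gaussian random walk.

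**Lemma 5.** *There is $\varepsilon\in(0,\frac12)$ with the following property. To every $q=(q_1,\dots,q_N)$ with $\|q-I\|_*\le\varepsilon$ one can associate matrices $(\Theta_{ij})_{i,j\le N}$ such that:*

1. *$\Theta_{ij}$ is a continuous function of $q_1,\dots,q_{j-1}$ only;*
2. *$\mathbf\Gamma:=\big(\sum_j\Theta_{ij}q_j\Theta_{i'j}^\top\big)_{i,i'}\preceq\mathbf C$;*
3. *with $\Theta'_{ij}=\Theta_{ij}-\mathbf 1_{j\le i}I$, for every $i$,*
$$\operatorname{tr}(\mathbf C-\mathbf\Gamma)_{ii}+\sum_j\operatorname{tr}\big(\Theta'_{ij}q_j\Theta_{ij}'^{\top}\big)\le C .$$

*Proof.* Put $a_j=q_j-I$, so that $q_j=I$ for $j>N$. Let $x_j\sim\mathcal N(0,q_j)$ be independent. We construct a standard Gaussian random walk $(b_i)_{i\le N}$, linear in the $x_j$ and in auxiliary independent Gaussians, such that the coefficient $\Theta_{ij}$ of $x_j$ in $b_i$ has property 1 and
$$\mathbb E|b_i-(x_1+\dots+x_i)|^2\le C.\tag{1}$$
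This suffices. Indeed, $\mathbf C-\mathbf\Gamma$ is the covariance of the part of $b$ independent of $x_1,\dots,x_N$, and (1) is then property 3.

**Splitting and merging.** For positive definite $u,v$, let $\varrho=(u^{-1}+v^{-1})^{-1/2}$ and
$$\mathsf S_{u,v}(z,\xi)=\big(u(u+v)^{-1}z+\varrho\xi,\ \ v(u+v)^{-1}z-\varrho\xi\big).$$
Since $\varrho^2=u(u+v)^{-1}v$, this linear bijection sends $\mathcal N(0,u+v)\otimes\mathcal N(0,I)$ to $\mathcal N(0,u)\otimes\mathcal N(0,v)$. Its two outputs add up to $z$.

At each level $\ell=0,\dots,J$ we build independent centered Gaussians $y^\ell_j$, $1\le j<2^{J+1-\ell}$, with *delayed* covariances
$$v^\ell_j=2^\ell I+a_{\ell,j-5}.$$
All subscripts of $\mathsf S$ used at level $\ell$ are within $6\varepsilon2^\ell$ of $2^\ell I$. They are therefore positive definite for small $\varepsilon$.

**Level 0.** Let $w_j=I-\sum_{l=j-4}^ja_l$. Then $w_j+q_j=v^0_j+w_{j-1}$. Start with an independent $R_{2N-1}\sim\mathcal N(0,w_{2N-1})$. Using fresh standard Gaussians $\eta_j$, define backwards
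$$(y^0_j,R_{j-1})=\mathsf S_{v^0_j,\,w_{j-1}}(R_j+x_j,\eta_j),\qquad j=2N-1,\dots,1 .$$
By backward induction, the $y^0_j$ are independent with the required laws, and $R_j\sim\mathcal N(0,w_j)$. Moreover,
$$\sum_{j\le i}(y^0_j-x_j)=R_i-R_0 .\tag{2}$$

**From level $\ell$ to level $\ell+1$.** Drop the superscript $\ell$, and put $\delta_j=-\sum_{l=j-9}^{j-5}a_{\ell,l}$. Set $\tilde y_1=y_1$. For even $j\ge2$, set
$$(\tilde y_j,\tilde y_{j+1})=\mathsf S_{v_j+\delta_j,\,v_{j+1}-\delta_j}\,\mathsf S^{-1}_{v_j,v_{j+1}}(y_j,y_{j+1}).$$
This preserves the sum of each such pair. The $\tilde y_j$ are independent; call their covariances $\tilde v_j$. Now merge the other pairs:
$$(y_j^{\ell+1},\xi^\ell_j)=\mathsf S^{-1}_{\tilde v_{2j-1},\tilde v_{2j}}(\tilde y_{2j-1},\tilde y_{2j}).$$
As $\delta_0=0$, for every $j\ge1$ the covariance of $y_j^{\ell+1}$ is
$$v_{2j-1}+v_{2j}+\delta_{2j}-\delta_{2j-2}=2^{\ell+1}I+a_{\ell,2j-11}+a_{\ell,2j-10}=v_j^{\ell+1}.$$
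All outputs of this step are independent, and later steps use only $y^{\ell+1}$. Hence all the $\xi_j^\ell$ are independent standard Gaussians, independent of $y_1^J\sim\mathcal N(0,NI)$.

Let $e_{\ell,j}$ be the symmetric tent function of height 1 on $D_{\ell+1,j}$. By Lévy's construction,
$$b_t=\frac tN\,y_1^J+\sum_{\ell<J}\sum_j2^{(\ell-1)/2}\xi_j^\ell\,e_{\ell,j}(t)$$
is a standard Gaussian random walk at the integers of $[0,N]$.

**Causality.** We claim that $y_j^\ell$ and $\xi_j^{\ell-1}$ involve $x_r$ only if $r>(j-2)2^\ell$, and that the coefficient of $x_r$ depends only on $q_1,\dots,q_{r-1}$.

At level 0, $x_r$ passes only through the splittings with index $j\le r$. These depend only on $q_1,\dots,q_{r-1}$, so the claim holds.

Next, $y_j^{\ell+1}$ and $\xi_j^\ell$ are combinations of $y^\ell_{2j-2},\dots,y^\ell_{2j+1}$, with the index 0 omitted. By induction they involve only those $x_r$ with $r>(2j-4)2^\ell$. The coefficients of the combination depend only on
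$$a_{\ell,l},\qquad 2j-11\le l\le2j-4,\tag{3}$$
hence only on the $q_s$ with $s\le(2j-4)2^\ell$. This proves the claim and property 1.

**The error.** Let $Y^\ell$ be piecewise linear, with $Y^\ell(j2^\ell)=\sum_{l\le j}y_l^\ell$. On $[0,N]$,
$$Y^0-b=\sum_{\ell<J}E^\ell,\qquad E^\ell=Y^\ell-Y^{\ell+1}-\sum_j2^{(\ell-1)/2}\xi_j^\ell e_{\ell,j}.$$
The function $E^\ell$ vanishes at 0 and is linear between multiples of $2^\ell$. Its values there are
$$E^\ell(2j\,2^\ell)=y_{2j}-\tilde y_{2j},\qquad E^\ell((2j-1)2^\ell)=\tfrac12(\tilde y_{2j-1}-\tilde y_{2j})-2^{(\ell-1)/2}\xi_j^\ell .$$

Fix $i$, and let $j$ be such that $i\in D_{\ell+1,j}$. Then $E^\ell(i)$ is a combination of $y^\ell_{2j-2},\dots,y^\ell_{2j+1}$. By scaling, its coefficients are uniformly Lipschitz functions of the matrices (3) divided by $2^\ell$. They vanish when those matrices vanish. So they are bounded by $C2^{-\ell/2}\beta_\ell$, where
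$$\beta_\ell^2=2^{-\ell}\sum_{l=2j-11}^{2j-4}|a_{\ell,l}|^2.$$
The intervals with $l\ge1$ in this sum belong to $\mathcal D(i)$, so $\sum_\ell\beta_\ell^2\le\varepsilon^2$.

Each $y_l^\ell$ enters at most two of the $y_j^{\ell+1}$. One coefficient has norm at most $1+C\varepsilon$, and the other at most $C\varepsilon$. Choose $\varepsilon$ so that their sum is at most $2^{1/4}$. Iterating, for $\ell'\ge\ell$ the coefficient of $y_l^\ell$ in any $y_{l'}^{\ell'}$ has norm at most $2^{(\ell'-\ell)/4}$. Therefore
$$|\operatorname{Cov}(y_{l'}^{\ell'},y_l^\ell)|\le C\,2^{\ell+(\ell'-\ell)/4},$$
and
$$\mathbb E|Y^0(i)-b_i|^2\le C\sum_{\ell,\ell'}\beta_\ell\beta_{\ell'}2^{-|\ell-\ell'|/4}\le C\varepsilon^2 .$$
Together with (2), this proves (1). ∎

Put $\varepsilon_1=\varepsilon/3$.

**Proposition 6.** *Let $X^1,\dots,X^m$ be continuous $\mathbb R^d$-valued martingales starting at 0, with $\langle X^k,X^{k'}\rangle=0$ for $k\ne k'$. Let $0=u_0^k\le\dots\le u^k_{N_k}$ be deterministic, with $N_k$ a power of 2. Let $q_j^k$ be the increment of $\langle X^k\rangle$ on $[u^k_{j-1},u^k_j]$.*

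*Then an extension of the space carries independent standard Gaussian random walks $b^k$ such that, for all $k$, $i$ and $y>0$,*
$$\mathbb P\big(\|q^k-I\|_*<\varepsilon_1,\ |X^k(u_i^k)-b_i^k|>y\big)\le Ce^{-y^2/C}.$$

*Proof.* Fix $k$ and omit it from the notation. Let $\tau$ be the first $j$ with
$$\|(q_1-I,\dots,q_j-I,0,\dots,0)\|_*\ge\varepsilon_1 .$$
Thus $\tau=\infty$ exactly when $\|q-I\|_*<\varepsilon_1$. Define $\bar q_j=q_j$ for $j<\tau$, $\bar q_\tau=(1+\varepsilon_1)I$, and $\bar q_j=I$ for $j>\tau$. This sequence is adapted, and $\|\bar q-I\|_*\le(1+\sqrt2)\varepsilon_1\le\varepsilon$ always.

For $j\le\tau$, let $x_j$ be the increment of $X$ on the $j$-th block, stopped if the norm of its bracket increment reaches $1+\varepsilon_1$. For $j>\tau$, put $x_j=0$. The corresponding brackets satisfy $q_j'\preceq\bar q_j$. No stopping occurs when $j<\tau$.

By Lemma 5, the matrices $\Theta_{ij}=\Theta_{ij}(\bar q)$ are bounded and known at time $u_{j-1}$. Hence $Y=(\sum_j\Theta_{ij}x_j)_i$ is the terminal value of a continuous martingale. Its terminal bracket $\mathbf\Gamma'$ satisfies $\mathbf\Gamma'\preceq\mathbf\Gamma(\bar q)\preceq\mathbf C$. With an independent standard Gaussian vector $\eta$, set
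$$b=Y+(\mathbf C-\mathbf\Gamma')^{1/2}\eta .$$

Do this for every $k$, with independent $\eta^k$. For deterministic vectors $\theta_k$, integrating out the $\eta^k$ gives
$$\mathbb E\,e^{\mathrm i\sum\theta_k\cdot b^k}=e^{-\frac12\sum\theta_k^\top\mathbf C\theta_k}\ \mathbb E\,e^{\mathrm i\sum\theta_k\cdot Y^k+\frac12\sum\theta_k^\top\mathbf\Gamma'_k\theta_k}.$$
Since the cross brackets vanish, the last expectation is that of a bounded exponential martingale, and equals 1. So the $b^k$ are independent standard Gaussian random walks.

On $\{\tau=\infty\}$,
$$b_i-X(u_i)=\sum_j\Theta'_{ij}x_j+\big((\mathbf C-\mathbf\Gamma)^{1/2}\eta\big)_i .$$
By property 3, the first term is the terminal value of a continuous martingale with bracket at most $C$. The second is conditionally Gaussian with variance at most $C$. Both have the required tails. ∎

## 3. Proofs of Theorem 1 and Corollary 2

Constants now depend on $d,m,K$.

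**Step 1: reduction to (D).** Approximate each $h_k$ in $L^2(\mathbb P\otimes ds\,dz)$ by a simple predictable integrand bounded by $K$. Write it as a finite sum over disjoint cells $(t',t]\times F$ of finite measure, using a common time partition. Refine that partition. In a cell of measure $\alpha$, replace the compensated Poisson count by
$$\mathbf 1\{\text{the cell is nonempty}\}-(1-e^{-\alpha}).$$
This creates a centered error of variance $O(\alpha^2)$. Listing the cells chronologically, one at a time, gives martingales $M'^k$ of type (D).

As the approximation improves and the mesh tends to 0, $M'^k-M^k$ and $\langle M'^k\rangle-\langle M^k\rangle$ tend to 0 in probability, uniformly over partition points. This follows from Doob's inequality and Cauchy–Schwarz. The jumps of $M^k$ are at most $K$, and its bracket is continuous. So we can arrange that, outside an event of probability $e^{-x-1}$,
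$$\|M'^k-M^k\|\le K+1,\qquad\|\langle M'^k\rangle-\langle M^k\rangle\|\le1\qquad\text{for all }k.$$
Remove this event from $G$. Summation by parts shows that $M'$ satisfies (H) with $x+1$ in place of $x$. It therefore suffices to treat (D).

**Step 2: continuous embedding.** Realize the joint law of $(\xi_i,V_i)$ using a Brownian motion $W$ started at time $-1$, with filtration $(\mathcal G_u)$. Generate $V_1$ from $W_0$. Then generate $(\xi_i,V_{i+1})$ from its conditional law given its predecessors, using $W_i-W_{i-1}$. Gluing along $(\xi_i,V_i)$ puts $W$ on an extension of the original space.

Set $\hat M^k_u=\mathbb E[M^k_T\mid\mathcal G_u]$. These martingales are continuous. On $[i-1,i]$ only $\hat M^{k_i}$ moves, and its increment is $\xi_i$. In particular, their cross brackets vanish.

Let $Q_i$ be the bracket increment on $[i-1,i]$, so that $\mathbb E[Q_i\mid\mathcal G_{i-1}]=V_i$. At any time in $[i-1,i]$, the conditional expectation of the remaining trace is at most $K^2$. Apply the identity $Z_\infty^r=r\int(Z_\infty-Z_u)^{r-1}dZ_u$ to the accumulated trace. Induction on $r$ gives the energy inequality
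$$\mathbb E[(\operatorname{tr}Q_i)^r\mid\mathcal G_{i-1}]\le r!\,K^{2r-2}\operatorname{tr}V_i .$$
Consequently, for each entry $ab$ and $|\theta|\le1/(2K^2)$,
$$\mathbb E\big[e^{\theta(Q_i-V_i)^{ab}}\mid\mathcal G_{i-1}\big]\le e^{2K^2\theta^2\operatorname{tr}V_i}.\tag{4}$$

Let $A=\langle M^k\rangle-\gamma_kI$, and define $\hat A$ in the same way with $Q_i$ in place of $V_i$. With $\kappa=2K^2(d+2)$,
$$\begin{aligned}\int g\,d\hat A^{ab}={}&\sum_{i:\,k_i=k}\big[g(t_i)(Q_i-V_i)^{ab}-\kappa g(t_i)^2\operatorname{tr}V_i\big]\\&+\int g\,dA^{ab}+\kappa\sum_{c=1}^d\int g^2dA^{cc}+\kappa d\int g^2d\gamma_k .\end{aligned}$$
Apply Hölder's inequality to the $d+2$ random terms, using (4) for the first and (H) for the others. Since $\|g^2\|_{BV}\le2\|g\|^2_{BV}$, we find that $\hat A$ satisfies (H) with a larger constant.

**Step 3: the norm is small.** Let $L\ge1$; the constants below do not depend on $L$. If $\gamma_k(T)\ge L$, choose a power of two $N_k$ with $L_k=\gamma_k(T)/N_k\in[L,2L)$. Split $(0,T]$ into $N_k$ blocks on each of which $\gamma_k$ increases by $L_k$. Apply Proposition 6 to $X^k=L_k^{-1/2}\hat M^k$, where $u_j^k$ is the number of $t_i$ in the first $j$ blocks. Then $q_j^k-I$ is the increment of $\hat A/L_k$ on block $j$.

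Fix one entry $(a_j)$ of $q^k-I$, indices $i,r$, and a unit vector $(c_D)_{D\in\mathcal D(i)}$. Put
$$g_c=\sum_Dc_D|D|^{-1/2}\mathbf 1_{D\cap(0,r]}.$$
There are at most 12 intervals at each level. Normalized indicators at levels $\ell,\ell'$ have inner product at most $2^{-|\ell-\ell'|/2}$. Hence $\|g_c\|_{BV}\le C$ and $\sum_jg_c(j)^2\le C$.

Use (H) for $\hat A$, with $g=\theta g_c(j)$ on block $j$ and $\theta$ a small constant. We get
$$\mathbb P\Big(G,\ \sum_jg_c(j)a_j\ge\frac{\varepsilon_1}{2d}\Big)\le\exp\Big(Cx-\frac{\theta\varepsilon_1L_k}{2d}+C\theta^2L_k\Big)\le e^{Cx-cL}.$$
Since $|\mathcal D(i)|\le C\log n$, the unit sphere has a $\frac12$-net of size at most $n^C$. A union bound over this net, over $i,r$, and over the $d^2$ entries gives
$$\mathbb P\big(G,\ \|q^k-I\|_*\ge\varepsilon_1\big)\le n^Ce^{Cx-cL}.$$

**Step 4: conclusion.** Set $B^k(jL_k)=\sqrt{L_k}\,b_j^k$, and complete $B^k$ with independent Brownian bridges and increments. If $\gamma_k(T)<L$, use a single block and an independent $B^k$. By Proposition 6 with $y=\sqrt L$, the error at the left endpoint of every block is at most $2L$, outside a subset of $G$ of probability $n^Ce^{Cx-cL}$.

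Next apply (H) to a small multiple of the indicator of a block. Each diagonal entry of $\langle M^k\rangle$ increases by at most $3L$ on that block, outside a subset of $G$ of probability $e^{Cx-cL}$. Freedman's inequality then bounds the oscillation of $M^k$ on the block by $CL$, up to probability $Ce^{-cL}$. The same bound holds for $B^k\circ\gamma_k$. Altogether,
$$\mathbb P\Big(G,\ \max_k\|M^k-B^k\circ\gamma_k\|>CL\Big)\le n^Ce^{Cx-cL}.$$
Take $L$ to be a large multiple of $x$. This proves Theorem 1. ∎

**Proof of Corollary 2.** Given predictable $\lambda,\lambda'\ge0$, define
$$h=\sqrt{\lambda'/\lambda}\ \mathbf 1_{z\le\lambda}\quad\text{if }\lambda>\lambda'/4,\qquad h=\mathbf 1_{z\le\lambda'}\quad\text{otherwise}.$$
Then
$$|h|\le2,\qquad\int h^2dz=\lambda',\qquad\int(h-\mathbf 1_{z\le\lambda})^2dz\le3(\sqrt\lambda-\sqrt{\lambda'})^2.$$
Let $M$ and $M'$ be the compensated integrals of $\mathbf 1_{z\le\lambda}$ and $h$. The Burkholder–Rosenthal inequality gives
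$$\big\|\,\|M-M'\|\,\big\|_{L^p}\le C_p+C_p\Big\|\Big(\int_0^T(\sqrt\lambda-\sqrt{\lambda'})^2ds\Big)^{1/2}\Big\|_{L^p}.\tag{5}$$
Take $\lambda'=\bar\lambda_k$. Then $\langle M'^k\rangle=\gamma_k$, so Theorem 1 and (∗) apply to $M'$. ∎

## 4. Proof of Theorem 3

We use the Poisson-equation corrector, as in [KKP], and may assume that $n$ is large. Drive the transitions of type $k$ by $\pi_k$. Their intensity is $\lambda_k=nr_k(t,X_n(t-))\mathbf 1_{\sigma_n(t-)=i_k}$. Let $M^k$ be their compensated counting process, and let $\mathsf N_t$ count all transitions. By linear growth and Gronwall's lemma, $\|X_n\|$ and $\mathsf N_T/n$ are bounded in every $L^p$.

By Cramer's rule, $\mu$ and $\chi_v$ extend to $C^2$ functions on a tube $|y-\Lambda_t|\le2\delta$. Let $\tau$ be the first time that $|X_n-\Lambda|\ge\delta$. For a $C^1$ function $u$, expand $\chi_u(t,X_n,\sigma_n)$ along the path. A transition of type $k$ changes it by $\nabla_k\chi_u+O(1/n)$, and $\sum_k\lambda_k\nabla_k\chi_u=n(\bar u-u)$. Hence, for $t\le\tau\wedge T$,
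$$n\int_0^t(u-\bar u)(s,X_n,\sigma_n)\,ds=\sum_k\int_0^t\nabla_k\chi_u(s,X_n(s-))\,dM^k+O(1+\mathsf N_t/n).\tag{6}$$
Taking $u=v$ gives
$$U_n(t)=\sqrt n\int_0^t\big(b(s,X_n)-b(s,\Lambda)\big)ds+\frac1{\sqrt n}\sum_k\int_0^t\hat\zeta_k(s,X_n(s-))\,dM^k+O\Big(\frac{1+\mathsf N_t/n}{\sqrt n}\Big).\tag{7}$$

Before $\tau$ the intensities are $O(n)$, so $\mathbb P(\mathsf N_{\tau\wedge T}>Cn)\le e^{-n}$. Gronwall's lemma and Freedman's inequality then yield
$$\mathbb P\Big(\sup_{t\le\tau\wedge T}|U_n|>C\sqrt x\Big)\le Ce^{-x},\qquad1\le x\le n .$$
It follows that $\mathbb P(\tau\le T)\le Ce^{-cn}$, and that $\|U_n\|$ is bounded in every $L^p$. The event $\{\tau\le T\}$ is negligible in all the $L^p$ estimates below.

In (7), linearize $b$ and replace $\hat\zeta_k(s,X_n)$ by $\hat\zeta_k(s,\Lambda)$. By Taylor's formula and the Burkholder–Davis–Gundy inequality, both changes cost $O(n^{-1/2})$ in $L^p$. Since $\hat\zeta_k(t,\Lambda_t)$ is $C^1$, integration by parts and Gronwall's lemma provide a linear map $\mathcal L$, bounded for $\|\cdot\|$, such that
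$$U_n=\mathcal L(M/\sqrt n)+O_{L^p}(n^{-1/2}),\qquad U=\mathcal L\big((B^k\circ\gamma_k)_k\big).$$
It remains to approximate $M$.

Apply (5) with $\lambda'_k=nr_k^0(t)\mathbf 1_{\sigma_n(t-)=i_k}$. Inside the tube,
$$(\sqrt{\lambda_k}-\sqrt{\lambda_k'})^2\le C\min\big(\|U_n\|^2/r_k^0,\ \sqrt n\|U_n\|\big).$$
If $\sqrt{r_k}$ is Lipschitz, the left side is at most $C\|U_n\|^2$. Thus $\|M-M'\|=O(1+\Delta_n)$ in $L^p$.

We check (H) for $M'$, with clocks $n\gamma_k$, with $x=2p\log n$, and with
$$G=\{\tau>T,\ \mathsf N_T\le Cn,\ \|U_n\|^2\le Cx\}.$$
We have $\mathbb P(G^c)\le Cn^{-2p}$. Use (6) with $u=r_k^0(t)\mathbf 1_{i=i_k}$, for which $|\chi_u|\le Cr_k^0$. On $G$, the process $\langle M'^k\rangle-n\gamma_k$ is the sum of three terms.

* The first is a martingale stopped at $\tau$, with integrands $O(r_k^0)$ and jump intensity $O(n)$. For small $g$, its integral against $g$ has exponential moment at most $\exp(Cn\int g^2r_k^0)$.
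* The second is bounded. It contributes $O(\|g\|_{BV})$.
* The third is $n\int r_k^0\,(\mu_{i_k}(s,X_n)-\mu_{i_k}(s,\Lambda))\,ds$. It contributes at most
$$C\sqrt n\,\|U_n\|\int|g|r_k^0\le Cx+Cn\int g^2r_k^0 .$$

As $\mu_{i_k}(t,\Lambda_t)$ is bounded below, (H) follows. Theorem 1, (∗) and Brownian scaling complete the proof. ∎

## 5. Proof of Theorem 4

In this section $|\cdot|$ is the sum of the absolute values of the entries, vector inequalities are componentwise, and $\mathbf 1$ is the row vector of ones.

We use the Poisson embedding $N^i(dt)=\pi_i(dt\times[0,\lambda_t^i])$ of [BM]. Both versions of $N$ are adapted to the natural filtration $(\mathcal F_t)$ of $\pi$. Put
$$\psi=\sum_{k\ge1}\varphi^{*k},\qquad\bar\psi(t)=\int_t^\infty|\psi| .$$
If $k$ positive numbers have sum greater than $t$, one exceeds $t/k$. Hence, for some $r<1$,
$$\bar\psi(t)\le C\sum_kkr^k\int_{t/k}^\infty|\varphi| .$$
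In all cases, then, $\int_0^n\bar\psi^2\le C\log n$. In case (c), $\bar\psi$ is integrable, and $\psi=\varphi+\varphi*\psi$ is bounded.

### 5.1 Comparison and concentration

Suppose that a point process $\nu$ on $(u,\infty)$ has an intensity $\ell$ satisfying
$$\ell\le b+\varphi*\nu,$$
where $b$ is $\mathcal F_u$-measurable and convolutions run over $(u,t)$. Put $\tilde\nu=\nu-\ell\,dt$. Since the resolvent $\psi$ is nonnegative,
$$\ell\le b+\psi*b+\psi*\tilde\nu .\tag{8}$$

This applies to $N$ itself. It also applies to the symmetric difference $N\triangle N'$ of two solutions driven by the same $\pi$ after time $u$. Its intensities are $|\lambda^i-\lambda'^i|$. Taking expectations, we get for $t>u$
$$\mathbb E\big[|\lambda_t-\lambda'_t|\,\big|\,\mathcal F_u\big]\le\int_{s\le u}|\psi(t-s)|\ |N\triangle N'|(ds).\tag{9}$$

**Lemma 7.** *Let $\nu$ be as above, with $u\ge-\infty$ and $\sup_t\mathbb E|\ell_t|<\infty$. For every integrable deterministic $w$ with $0\le w\le c$,*
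$$\mathbb E\Big[\exp\int w\,(|\ell|\,dt+d|\nu|)\,\Big|\,\mathcal F_u\Big]\le\exp\int yb\,dt,$$
*where $y\ge0$ is a deterministic row vector with $\|y\|_{L^q}\le C\|w\|_{L^q}$ for $q=1,\infty$. In particular,*
$$\mathbb E\exp\int w\,(|\lambda|\,dt+d|N|)\le e^{C\int w}.$$

*Proof.* Choose $\delta>0$ such that $(1+\delta)\int\varphi$ has spectral radius less than 1. A Neumann series solves
$$v(s)=w(s)\mathbf 1+\int_s^\infty y(t)\varphi(t-s)\,dt,\qquad y=w\mathbf 1+(1+\delta)v,$$
with the stated bounds. Integrating $\ell\le b+\varphi*\nu$ against $y$ gives
$$\int w\,(|\ell|\,dt+d|\nu|)\le\int yb\,dt+\int v\,d\nu-(1+\delta)\int v\ell\,dt .$$
For small $c$ we have $e^{v_i}-1\le(1+\delta)v_i$. The exponential supermartingale of $\nu$ now gives the result. ∎

Let $N^{u,j}$ be the solution obtained by inserting a point of type $j$ at time $u$. The Clark–Ocone formula [LP] states that every $Z=Z(N)\in L^2$ satisfies
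$$Z-\mathbb EZ=\int\beta_u\cdot dM_u,\qquad\beta_u^j=\mathbb E\big[Z(N^{u,j})-Z(N)\mid\mathcal F_{u-}\big].$$
In the stationary case the integral runs over $\mathbb R$. If $|\beta|\le\frac12$, the exponential supermartingale and Cauchy–Schwarz give
$$\mathbb Ee^{Z-\mathbb EZ}\le\Big(\mathbb E\exp4\int|\beta_u|^2|\lambda_u|\,du\Big)^{1/2}.\tag{10}$$

**Lemma 8.** *Let $Z=\int F_t(N)\,dt\in L^2$, where*
$$|F_t(\omega)-F_t(\omega')|\le w_t\int_{s<t}k(t-s)\,|\omega\triangle\omega'|(ds)$$
*with $k\in L^1(\mathbb R_+)$ nonnegative. If $\sup w\le c$, then $\mathbb Ee^{Z-\mathbb EZ}\le e^{C\int w^2}$. The constants may depend on $\|k\|_{L^1}$.*

*Proof.* By (9), $|\beta_u^j|\le\int_u^\infty w_t\,(k+k*|\psi|)(t-u)\,dt$. Apply (10), Lemma 7 and Young's convolution inequality. ∎

### 5.2 Parts (a) and (b)

Lemma 8 applies to $Z=\int g\lambda^i\,dt$. Comparing with the stationary version in (9) gives $|\mathbb E\lambda_t-\rho|\le C\bar\psi(t)$. Therefore
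$$\Big|\int_0^ng\,(\mathbb E\lambda^i-\rho_i)\,dt\Big|\le\int g^2+C\log n .$$
So (H) holds on $[0,n]$, with $G=\Omega$ and $\gamma_i(t)=\rho_it$. Theorem 1 and (∗) prove (a).

For the other parts we use a martingale approximation with bounded jumps. Such a corrector was used by Wang and Zhu [WZ] for moderate deviations. Let $\Delta(u,s)$ be the matrix with columns $\mathbb E[\lambda_s(N^{u,j})-\lambda_s(N)\mid\mathcal F_{u-}]$. By (9), $|\Delta(u,s)|\le C|\psi(s-u)|$. Define
$$H_u=I+\int_u^\infty\Delta(u,s)\,ds,\qquad R_t=N_t-\mathbb EN_t-\int_0^tH\,dM .$$
The process $H$ is bounded and predictable.

The Clark–Ocone integrand of $R_t$ is bounded by $C\bar\psi(t-u)$ for $0<u\le t$, and by $C(\bar\psi(-u)-\bar\psi(t-u))$ for $u\le0$. Since $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$, this bound has squared integral at most $C\int_0^t\bar\psi^2$. By (10) and Lemma 7, $\mathbb Ee^{c|R_t|}\le n^C$ for $t\le n$.

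By Lemma 7 again, the oscillation of $R$ on a unit interval has a bounded exponential moment. A union bound gives
$$\Big\|\sup_{t\le n}|R_t|\Big\|_{L^p}\le C_p\log n .$$
In the linear case $\Delta(u,s)=\psi(s-u)$, so $H=(I-\int\varphi)^{-1}$. Thus (b) follows from (a).

### 5.3 Part (c)

**Reduction to a bracket estimate.** Let $\nu$ be the symmetric difference, on $(0,\infty)$, of the stationary process $N$ and the process started empty. Here $b_t=\int_{s\le0}\varphi(t-s)N(ds)$. Lemma 7 and monotone convergence give, for small $c$,
$$\mathbb Ee^{c|\nu|(0,\infty)}\le\mathbb E\exp\Big(Cc\int_{s\le0}\bar\psi(-s)\,|N|(ds)\Big)<\infty .$$
We may therefore assume that $N$ is stationary. Put
$$\Sigma=\mathbb E\big[H_0\operatorname{diag}(\lambda_0)H_0^\top\big].\tag{11}$$
The martingale $\int_0^\cdot H\,dM$ takes values in the range of $\Sigma$. In coordinates on that range which make $\Sigma$ the identity, we apply Theorem 1 with $m=1$, $\gamma(t)=t$, and mark space $\mathbb R_+\times\{1,\dots,d\}$. In view of the bound on $R$, only (H) remains to be checked.

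Each column of $H_t-I$ is the integrated difference of two conditional mean intensities. Applying (9) to each of them gives
$$|H_t(\omega)-H_t(\omega')|\le C\int_{s<t}\bar\psi(t-s)\,|\omega\triangle\omega'|(ds).\tag{12}$$
Each entry of the bracket density is thus a finite sum of terms $a_t\lambda_t^i$, where $a$ is bounded, stationary and satisfies (12). By Hölder's inequality, it suffices to show that, when $\sup|g|$ is small,
$$\mathbb Ee^{Z-\mathbb EZ}\le e^{C\int g^2}\qquad\text{for }Z=\int g_ta_t\lambda_t^i\,dt .\tag{13}$$

Put $\kappa_t=|g_t|^{-1/2}\ge1$ and split $Z=Z_1+Z_2$, where
$$Z_1=\int ga\,(\lambda^i\wedge\kappa)\,dt,\qquad Z_2=\int ga\,(\lambda^i-\kappa)^+\,dt .$$
Constant factors can be absorbed in $a$, so we may treat the two terms separately. Let
$$V_t=1+\int_{s<t}|\psi(t-s)|\,|N|(ds).$$
Then $|\lambda_t|\le CV_t$, and $V_t$ has all moments by Lemma 7.

**The term $Z_2$.** We have $|Z_2|\le Z_3:=C\int|g|(\lambda^i-\kappa)^+dt$. Also
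$$\mathbb EZ_3\le C\int|g|\,\kappa^{-2}\,\mathbb E|\lambda|^3\,dt\le C\int g^2 .$$
Lemma 8 applies to $Z_3$ with $w=C|g|$. This proves (13) for $Z_2$.

**The term $Z_1$.** Fix $u$ and $j$, and let $\nu=N^{u,j}\triangle N$ on $(u,\infty)$. By (12), inserting the point changes $a_t$ by at most $CD_t$, where $D_t=\bar\psi(t-u)+(\bar\psi\mathbf 1*\nu)(t)$.

Let $k_0=\bar\psi\mathbf 1+\bar\psi\mathbf 1*\psi$, which is integrable. Let $V_{u,t}\le V_t$ be defined like $V_t$, but using only the points before $u$. From (8),
$$0\le D_t\le|k_0(t-u)|+(k_0*\tilde\nu)(t),\qquad0\le|\lambda_t|\le CV_{u,t}+(\mathbf 1\psi*dM)(t).$$
Multiply these inequalities and condition on $\mathcal F_{u-}$. The covariation of $\tilde\nu^{\,l}$ and $M^{l'}$ vanishes for $l\ne l'$, and has density between 0 and $\ell^{\,l}$ for $l=l'$. Since $\psi$ is bounded, (9) gives
$$\mathbb E\big[D_t|\lambda_t|\,\big|\,\mathcal F_{u-}\big]\le C|k_0(t-u)|\,V_{u,t}+C(|k_0|*|\psi|)(t-u).$$
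We also have $\mathbb E[D_t\mid\mathcal F_{u-}]\le|k_0(t-u)|$, and (9) controls the change in $\lambda^i\wedge\kappa$. Hence, for a fixed nonnegative $k\in L^1(\mathbb R_+)$, the Clark–Ocone integrand of $Z_1$ satisfies the pathwise bound
$$|\beta_u|\le\int_u^\infty k(t-u)\,|g_t|\,(V_t\wedge\kappa_t)\,dt .$$
In particular, $|\beta_u|\le C\sup|g|^{1/2}\le\frac12$.

Let $\Phi_t(v)=g_t^2\,v\,(v\wedge\kappa_t)^2$ for $v\ge0$. This function is $3|g_t|$-Lipschitz and at most $g_t^2v^3$. Use Cauchy–Schwarz, and then bound both $V_t$ and $V_u$ by the larger of the two. We get
$$\int|\beta_u|^2|\lambda_u|\,du\le Z_4:=C\iint_{u<t}k(t-u)\big(\Phi_t(V_t)+\Phi_t(V_u)\big)\,du\,dt .$$
Now $\mathbb EZ_4\le C\int g^2$. Moreover, Lemma 8 applies to $4Z_4$, with kernel $|\psi|$ and
$$w_u=C|g_u|+C\int_u^\infty k(t-u)|g_t|\,dt .$$
Therefore $\mathbb Ee^{4Z_4}\le e^{C\int g^2}$. By (10), this proves (13) for $Z_1$, and completes the proof of (c).

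### 5.4 The lower bound

This is the classical Erdős–Rényi argument. If $f_i\ge\mu>0$, then $N^i$ dominates a Poisson process of rate $\mu$. For small fixed $\epsilon>0$, let $l=\lceil\epsilon^2\log n\rceil$ and $r=\lceil\sqrt\epsilon\log n\rceil$. Consider the 2-Lipschitz functional
$$F(y)=\max_{1\le j\le n/l}\big(y^i_{jl}-y^i_{(j-1)l}\big).$$
For a Brownian motion with any fixed covariance, $\mathbb EF\le C\sqrt{l\log n}\le C\epsilon\log n$ for large $n$.

A Poisson variable of mean $\mu l$ is at least $r$ with probability at least $e^{-\mu l}(\mu l/r)^r$. This exceeds $n^{-1/2}$ when $\epsilon$ is small and $n$ is large. So, with probability tending to 1, some block contains at least $r$ points of $N^i$.

The centering increases by at most $Cl$ on a block. Thus $\mathbb EF\ge r/2-Cl$ for the centered counting process. For small $\epsilon$, the two expectations differ by at least $c\log n$. Dividing by $\sqrt n$ proves the lower bound for $\mathcal W_1$, and hence for every $\mathcal W_p$. ∎

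## References

* [BCDM] E. Besançon, L. Coutin, L. Decreusefond, P. Moyal, *Diffusive limits of Lipschitz functionals of Poisson measures*, arXiv:2107.05339.
* [BLW] I. Berkes, W. Liu, W. B. Wu, *Komlós–Major–Tusnády approximation under dependence*, Ann. Probab. 42 (2014).
* [BM] P. Brémaud, L. Massoulié, *Stability of nonlinear Hawkes processes*, Ann. Probab. 24 (1996).
* [BS] E. Bashtova, A. Shashkin, *Strong Gaussian approximation for cumulative processes*, Stochastic Process. Appl. 150 (2022).
* [CDM] C. Cuny, J. Dedecker, F. Merlevède, *Rates of convergence in invariance principles for random walks on linear groups via martingale methods*, arXiv:1909.08270.
* [EMZ] R. Eldan, D. Mikulincer, A. Zhai, *The CLT in high dimensions: quantitative bounds via martingale embedding*, Ann. Probab. 48 (2020).
* [KKP] H.-W. Kang, T. G. Kurtz, L. Popovic, *Central limit theorems and diffusion approximations for multiscale Markov chain models*, arXiv:1208.3783.
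* [KMT] J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I, II*, Z. Wahrsch. Verw. Gebiete 32 (1975) and 34 (1976).
* [Ku] T. G. Kurtz, *Strong approximation theorems for density dependent Markov chains*, Stochastic Process. Appl. 6 (1978).
* [LP] G. Last, M. Penrose, *Martingale representation for Poisson processes with applications to minimal variance hedging*, Stochastic Process. Appl. 121 (2011).
* [Ma] B. Massat, *Limit theorems for non linear (compound marked) Hawkes processes*, arXiv:2601.18236.
* [MR] F. Merlevède, E. Rio, *Strong approximation for additive functionals of geometrically ergodic Markov chains*, Electron. J. Probab. 20 (2015).
* [UZ] A. S. Üstünel, M. Zakai, *Random rotations of the Wiener path*, Probab. Theory Related Fields 103 (1995).
* [WZ] Y. Wang, L. Zhu, *Moderate deviations for nonlinear Hawkes processes*, arXiv:2609.10203.
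* [Za] A. Yu. Zaitsev, *Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments*, ESAIM Probab. Stat. 2 (1998).
* [Zh] L. Zhu, *Central limit theorem for nonlinear Hawkes processes*, J. Appl. Probab. 50 (2013).
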